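\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cO}{\mathcal O}
\newcommand{\la}{\lambda}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sG}{\mathsf G}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\ct}{ct}
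\DeclareMathOperator{\spin}{spin}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\depth}{depth}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{t^2}}

\begin{document}

\title[Syzygies of the $(k,e)$-equals arrangements]
{Betti numbers and local cohomology \\ of all $(k,e)$-equals arrangements \\ via Cherednik algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the equivariant graded Betti numbers of the variety of points in $\C^n$ with $k$ disjoint clusters of $e$ equal coordinates, for all $k$, $e$ and $n$. Each Specht module contributes a single Gaussian binomial coefficient. The formula extends to every submodule of the polynomial representation of a rational Cherednik algebra of type $A$. We also determine the local cohomology of these varieties, and hence their depth and Castelnuovo--Mumford regularity.
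\end{abstract}

\maketitle

\section*{Introduction}

Lascoux's description of the syzygies of determinantal varieties \cite{La} is the model for calculating a minimal free resolution by means of symmetry. Enright and Hunziker \cite{EH} explained it through a larger hidden symmetry: the coordinate ring is a unitary highest weight module, and its BGG resolution is the minimal free resolution. For arrangements of linear subspaces stable under the symmetric group, the hidden symmetry comes from the rational Cherednik algebra.

Fix $n\geq e\geq 2$, write $n=eK+r$ with $0\leq r<e$, and let $P=\C[x_1,\dots,x_n]$. For $1\leq k\leq K$ the \emph{$(k,e)$-equals arrangement} is
\[
X_k=\fS_n\cdot\{z\in\C^n : z_{ie+1}=\dots=z_{(i+1)e}\text{ for }0\leq i<k\},
\]
and we let $I_k\subset P$ be its ideal. By a theorem of Etingof and Stoica \cite{ES}, the ideals $I_1\subset\dots\subset I_K$ are precisely the non-zero proper submodules of $P$ for the Cherednik algebra $H_{1/e}(\fS_n)$. Berkesch, Griffeth and Sam \cite{BGS} used them to prove clustering properties of quantum Hall wavefunctions, and conjectured a BGG resolution for $I_1$.

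So far, syzygies have been understood only at the two ends of this chain, where one meets a simple module. Bowman, Norton and Simental \cite{BNS} constructed the conjectured resolution, and so found the Betti numbers and regularity of $X_1$ and, when $e$ divides $n$, of $X_K$. Fishel, Griffeth and Manosalva \cite{FGM} calculated Betti numbers of unitary modules of cyclotomic Cherednik algebras. Griffeth \cite{Gr} expressed the Betti numbers of an arbitrary simple module, such as $P/I_K$, through Kazhdan--Lusztig polynomials. For $1<k<K$ neither $I_k$ nor $P/I_k$ is simple, and none of these results applies. Etingof, Gorsky and Losev \cite[Proposition 3.11]{EGL} showed that $X_k$ is Cohen--Macaulay exactly when $e=2$ or $k=K$. In the other cases with $k>1$, we know of no earlier formula even for the depth.

The main purpose of this paper is to find the Betti numbers of the entire chain. In Definition~\ref{matched} we single out the \emph{$e$-matched} partitions $\la$ and attach to them three integers $d(\la)$, $u(\la)$ and $\hd(\la)$, all read off from the abacus. We write $S(\la)$ for the Specht module and $\ct(\la)$ for the sum of the contents (column minus row) of the boxes of $\la$, and we put
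\[
c(\la)=\tfrac1e\left(\tbinom n2-\ct(\la)\right).
\]

\begin{thmA}
Let $1\leq k\leq K$ and $\la\vdash n$. The module $S(\la)$ occurs in $\Tor^P_\bullet(I_k,\C)$ if and only if $\la$ is $e$-matched and $m:=k-1-u(\la)$ satisfies $0\leq m<d(\la)$. It then occurs only in internal degree $c(\la)$, and
\[
\sum_{i\geq0}\,[\Tor^P_i(I_k,\C):S(\la)]\;t^i\;=\;t^{\hd(\la)+m(m+2)}\qbin{d(\la)-1}{m}.
\]
\end{thmA}

The last factor is a Gaussian binomial coefficient in $t^2$. Thus, in contrast with the resolutions in \cite{BNS}, one Specht module can appear in several homological degrees. The formula has the same shape as that of Raicu and Weyman \cite{RW} for thickenings of determinantal varieties. It also covers the non-radical ideals which arise at the other parameters of the Cherednik algebra (Corollary~\ref{allc}).

Our second result describes the failure of the Cohen--Macaulay property completely. The modules $\Ext^i_P(P/I_k,P)$ are dual to the local cohomology modules of $P/I_k$ at the origin. After a sign twist they are again $H_{1/e}(\fS_n)$-modules, and for $e\geq3$ those which are non-zero turn out to be simple. Below, $L(\pi)$ is the simple module labelled by $\pi$, and partitions are added row by row.

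\begin{thmB}
Let $1\leq k\leq K$. The composition factors of $\bigoplus_i\Ext_P^i(P/I_k,P)\otimes\sgn$ are
\[
L(\pi_j),\qquad \pi_j=(1^{n-ej})+e\,(j-k+1,1^{k-1}),\qquad k\leq j\leq K.
\]
Each occurs once, and $L(\pi_j)$ lies in cohomological degree $i=(e-2)j+k$. With $w=K-k+1$, we have
\begin{align*}
\depth P/I_k&=n-(e-2)K-k,\\
\reg P/I_k&=\tfrac12\big(K(eK-1)+w(ew-1)+(k-1)(e-k-1)\big)+K(r-e+2)-k+\theta,
\end{align*}
where $\theta=0$ if $r=0$, and $\theta=K-k+\min(r,k)$ otherwise.
\end{thmB}

The guiding idea comes from \cite{BGS,BNS}: standard modules are free over $P$, so a resolution in category $\cO$ computes syzygies. Our starting point is the BGG resolution of $I_1$ from \cite{BNS}, used in all the ranks $n-ej$ at once. The ribbon operators of Lascoux, Leclerc and Thibon \cite{LLT,LT} carry it to every composition factor of $P$. The Koszul grading on category $\cO$ then shows that the cancellation between consecutive factors is as large as possible. For Theorem~B we borrow a second tactic from \cite{BNS}, also central to \cite{EGL}: composition factors of a homology module are detected by restriction to parabolic subgroups.

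\section{Symmetric group combinatorics: matched partitions and ribbon strips}\label{sec1}

We begin with the statistics in Theorem~A. We then prove the identity which produces the Gaussian binomials.

\subsection{Matched partitions}
The \emph{beads} of a partition $\la$ are the elements of $\sB(\la)=\{\la_i-i+1:i\geq1\}$. The remaining integers are its \emph{gaps}; these are the numbers $j-\la^T_j$ for $j\geq1$. A \emph{runner} is a residue class modulo $e$. There is a unique $d=d(\la)\geq0$ such that the non-negative beads and the negative gaps can be listed as
\[
a_0>a_1>\dots>a_d\geq0\qquad\text{and}\qquad b_1<\dots<b_d<0 ,
\]
and we have $|\la|=\sum a_i-\sum b_i$. For a finite set $Y\subset\Z$ we put
\[
\ell(Y)=\sum_{y,y'\in Y,\ y>y'}\left\lfloor\frac{y-y'}{e}\right\rfloor .
\]

\begin{defn}\label{matched}
We say that $\la$ is \emph{$e$-matched} if the $a_i$ lie on distinct runners, the $b_i$ lie on distinct runners, and every runner containing some $b_i$ also contains some $a_j$. In this case we set
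\begin{gather*}
\sA(\la)=\{a_0,\dots,a_d\},\qquad
\sG(\la)=\{b_1,\dots,b_d\}\cup\{0\leq\rho<e:\rho\not\equiv a_i\text{ for all }i\},\\
u(\la)=\sum_{i=0}^d\lfloor a_i/e\rfloor,\qquad
\hd(\la)=d(\la)\,u(\la)-\ell(\sA(\la))+\ell(\sG(\la)).
\end{gather*}
\end{defn}

The set $\sG(\la)$ has $e-1$ elements, one on each runner except that of $|\la|$.

\begin{eg}
Let $e=3$ and $\la=(4,3,2)$. Then $\sA(\la)=\{4,2,0\}$ and $\sG(\la)=\{-2,-1\}$. So $d(\la)=2$, $u(\la)=1$ and $\hd(\la)=2-1+0=1$.
\end{eg}

Let $\Po(N)$ be the set of $e$-matched partitions $\mu\vdash N$ with $u(\mu)=0$. For such a partition
\begin{equation}\label{po}
\sB(\mu)=\Z_{<e}\setminus\sG(\mu),\qquad \sG(\mu)=\{j-\mu_j^T:1\leq j<e\},\qquad \hd(\mu)=\ell(\sG(\mu)).
\end{equation}
Conversely, any $e-1$ integers less than $e$ which lie on distinct runners form the set $\sG(\mu)$ for a unique such $\mu$.

Let $\nu_N=((e-1)^p,q)$, where $N=(e-1)p+q$ and $0\leq q<e-1$. Then $\Po(N)$ consists of the partitions of $N$ with at most $e-1$ columns and the same $e$-core as $\nu_N$. It is the set denoted by $\Po_e(\nu_N)$ in \cite[Section 6]{BNS}. On it, $\hd$ is the homological degree of \cite{BGS,BNS}, that is, the length function of the alcove geometry.

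\subsection{Horizontal ribbon strips}
Let $M\subset\Z$ be finite. Starting from $\sB(\mu)$, move a bead from $z$ to $z+e$ for each $z\in M$, in increasing order of $z$. Suppose that each move starts at a bead and ends at a gap, and that the result is $\sB(\la)$. Then we call $\la/\mu$ a \emph{horizontal strip} of \emph{weight} $|M|$. Its \emph{spin} is the total number of beads jumped over. This is the abacus form of the horizontal $e$-ribbon strips of \cite{LLT}, with a ribbon of $h$ rows having spin $h-1$. The set $M$ is determined by $\la$ and $\mu$.

When the move from $z$ is made, every move ending in the open interval $(z,z+e)$ has been made, and no move starting there has. Put $O=\sB(\mu)\cup(M+e)$. Then the moves are all legal if and only if
\begin{equation}\label{legal}
(M+e)\cap\sB(\mu)=\varnothing\quad\text{and}\quad M\subseteq O ,
\end{equation}
and in that case
\begin{equation}\label{spin}
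O=\sB(\la)\sqcup M,\qquad \spin(\la/\mu)=\sum_{z\in M}|O\cap(z,z+e)| .
\end{equation}

For a finite set $S$ of positive integers we write $\|S\|=\sum_{i\in S}(2i-1)$.

\begin{prop}\label{strips}
Let $\la$ be a partition. If $\la/\mu$ is a horizontal strip for some $\mu\in\bigcup_N\Po(N)$, then $\la$ is $e$-matched. If $\la$ is $e$-matched, then these partitions $\mu=\mu_S$ are indexed by the subsets $S\subseteq\{1,\dots,d(\la)\}$. The strip $\la/\mu_S$ has weight $u(\la)+|S|$, and
\[
\hd(\mu_S)+\spin(\la/\mu_S)=\hd(\la)+\|S\| .
\]
\end{prop}

\begin{proof}
For $a\geq0$ let $M(a)=\{a-e,a-2e,\dots\}\cap\Z_{\geq0}$. We solve \eqref{legal} one runner at a time, using \eqref{po}.

On the runner which misses $\sG(\mu)$, the set $M$ must restrict to some $M(a)$. On this runner $\la$ has the single non-negative bead $a$ and no negative gap. Any other runner contains one element $g\in\sG(\mu)$, and there are three possibilities.
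\begin{enumerate}
\item[(i)] $g\geq0$ and $M$ misses the runner. Then $\la$ has no non-negative bead and no negative gap on it.
\item[(ii)] $g<0$ and $M$ restricts to some $M(a)$. Then $\la$ has one non-negative bead $a$ and one negative gap $g$ on it.
\item[(iii)] $M$ restricts to some $\{g-e\}\cup M(a)$. Then $\la$ has one non-negative bead $a$ and one negative gap $g-e$ on it.
\end{enumerate}
Hence $\la$ is $e$-matched. Conversely, given an $e$-matched $\la$, we may choose freely between (ii) and (iii) on the runner of each $b_i$. Let $S$ be the set of $i$ for which we choose (iii). Put $Y=\{b_i:i\in S\}$, $\sG=\sG(\la)$ and $M_0=\bigcup_iM(a_i)$. Then
\[
M=M_0\sqcup Y,\qquad \sG(\mu_S)=(\sG\setminus Y)\cup(Y+e),\qquad \Z_{<e}\setminus O=\sG\setminus Y .
\]
In particular $|M|=u(\la)+|S|$.

We first find the contribution of $M_0$ to \eqref{spin}. The non-negative elements of $O$ are those of the sets $\{a_j\}\cup M(a_j)$. So for $z\in M(a_i)$, the number $|O\cap(z,z+e)|$ counts the $j\neq i$ with $z<a_j$. A pair $a>a'$ in $\sA(\la)$ therefore contributes
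\[
|M(a')|+|\{z\in M(a):z<a'\}|=\lfloor a'/e\rfloor+\lfloor a/e\rfloor-\lfloor(a-a')/e\rfloor .
\]
Summing over all pairs gives $d(\la)u(\la)-\ell(\sA(\la))$.

Next, each $y\in Y$ contributes $e-1-|\{g\in\sG\setminus Y:y<g<y+e\}|$ to \eqref{spin}. On the other hand, the difference $\hd(\mu_S)-\ell(\sG)$ is a sum over pairs $y\in Y$, $g\in\sG\setminus Y$. Such a pair contributes $+1$ if $g<y$, $0$ if $y<g<y+e$, and $-1$ if $g>y+e$. Adding everything up,
\[
\hd(\mu_S)+\spin(\la/\mu_S)-\hd(\la)=\sum_{y\in Y}\Big(e-1+\sum_{g\in\sG\setminus Y}\operatorname{sign}(y-g)\Big).
\]
By antisymmetry we may let $g$ run over all of $\sG$, with $\operatorname{sign}(0)=0$. Now $b_i$ is the $i$th smallest of the $e-1$ elements of $\sG$. So the summand for $y=b_i$ becomes $e-1+(i-1)-(e-1-i)=2i-1$, as required.
\end{proof}

\section{The rational Cherednik algebra of the symmetric group}\label{sec2}

We now collect the results on category $\cO$ which we need. Nothing in this section is new.

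\subsection{Category $\cO$ and syzygies}
For $c\in\C$, let $H_c(\fS_n)$ be the algebra of operators on $P$ generated by $P$, $\fS_n$ and the Dunkl operators
\[
y_i=\partial_i-c\sum_{j\neq i}\frac{1-(ij)}{x_i-x_j}.
\]
Except in Corollary~\ref{allc} we take $c=1/e$. Let $\cO$ be the category of finitely generated modules on which the $y_i$ act locally nilpotently. It is a highest weight category \cite{GGOR} for the dominance order on partitions of $n$, with $(n)$ maximal. We write $\Delta(\la)=P\otimes S(\la)$, $\nabla(\la)$ and $L(\la)$ for the standard, costandard and simple objects. In particular $\Delta(n)=P$.

The Euler element grades every object of $\cO$, and all morphisms preserve this grading. We normalise it so that $\Delta(\la)$ is generated in degree $c(\la)$. On $P$ this is the usual grading. For $M\in\cO$ we put
\[
p_\la(M)=\sum_i\,[\Tor_i^P(M,\C):S(\la)]\,t^i .
\]

\begin{lem}[cf.\ \cite{Gr}]\label{torext}
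The $S(\la)$-isotypic part of $\Tor^P_i(M,\C)$ lies in degree $c(\la)$, and its multiplicity is $\dim\Ext^i_\cO(M,\nabla(\la))$.
\end{lem}

\begin{proof}
Projective objects of $\cO$ are filtered by standard modules. So a projective resolution $F_\bullet$ of $M$ is a graded free resolution over $P$, and $S(\la)$ occurs in $F_i\otimes_P\C$ only in degree $c(\la)$. Now use the natural isomorphism $\Hom_\cO(F_i,\nabla(\la))\cong\Hom_{\fS_n}(F_i\otimes_P\C,S(\la))$.
\end{proof}

\subsection{The polynomial representation and the BGG resolution}
Set $I_0=0$, $I_{K+1}=P$ and $X_0=\C^n$.

\begin{thm}[{\cite[Theorem 5.10]{ES}; see also \cite[Sections 2 and 3]{BGS}}]\label{ES}
The submodules of $P$ are $I_0\subset I_1\subset\dots\subset I_{K+1}$. For $0\leq j\leq K$ we have $I_{j+1}/I_j\cong L(\tau_j)$, where $\tau_j=(ej)+\nu_{n-ej}$.
\end{thm}

\begin{thm}[{\cite[Theorem A]{BNS}}]\label{BGG}
The unitary $H_{1/e}(\fS_N)$-module $L(\nu_N)$ has a resolution whose $i$th term is the direct sum of the $\Delta(\mu)$ with $\mu\in\Po(N)$ and $\hd(\mu)=i$.
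\end{thm}

No standard module is repeated in this resolution. Applying $\Hom_\cO(-,\nabla(\mu))$ and Lemma~\ref{torext}, we obtain
\begin{equation}\label{seed}
p_\mu(L(\nu_N))=t^{\hd(\mu)}\ \text{ if }\mu\in\Po(N),\qquad p_\mu(L(\nu_N))=0\ \text{ otherwise.}
\end{equation}

\subsection{The Koszul grading and the canonical basis}
Let $G^-(\la)$ denote the lower canonical basis of Leclerc and Thibon \cite{LT} in the level one Fock space of $U_q(\widehat{\mathfrak{sl}}_e)$. We use the variable $t=-q^{-1}$, so that $G^-(\la)\in|\la\rangle+\sum_\mu t\Z[t]\,|\mu\rangle$.

The next theorem is the graded Kazhdan--Lusztig theory of $\cO$. It combines the equivalences of \cite{Ro,RSVV,Lo} with the results of \cite{VV,SVV}; see also \cite{We}.

\begin{thm}\label{KL}
\begin{enumerate}
\item[(a)] The category $\cO$ is standard Koszul. In particular, it is equivalent to the module category of a finite-dimensional graded algebra $A=\bigoplus_{i\geq0}A_i$ with the following properties. The algebra $A$ is generated by $A_0$ and $A_1$, and $A_0$ is semisimple. Each $\Delta(\la)$ can be graded with head in degree $0$. Each $\nabla(\la)$ can be graded with socle in degree $0$, and it then has an injective resolution whose $i$th term has socle in degree $-i$.
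\item[(b)] We have $G^-(\la)=\sum_{\mu}\sum_i\dim\Ext^i_\cO(L(\la),\nabla(\mu))\,t^i\,|\mu\rangle$.
\end{enumerate}
\end{thm}

We call the grading in (a) the \emph{Koszul grading}; it is different from the Euler grading. Recall that $\nu$ is \emph{$e$-restricted} if $\nu_i-\nu_{i+1}<e$ for all $i$. Every partition can be written uniquely as $e\sigma+\nu$ with $\nu$ $e$-restricted.

\begin{thm}[{\cite[Sections 6 and 7]{LT}}]\label{steinberg}
There are operators $S_\sigma$ on the Fock space such that $G^-(e\sigma+\nu)=S_\sigma G^-(\nu)$ whenever $\nu$ is $e$-restricted. They have the following properties.
\begin{enumerate}
\item[(a)] We have $S_{(j)}|\mu\rangle=\sum t^{\spin(\la/\mu)}|\la\rangle$, summed over the horizontal strips $\la/\mu$ of weight $j$.
\item[(b)] Put $q=1$ and identify $|\mu\rangle$ with the Schur function $s_\mu$. Then $S_\sigma$ is multiplication by $\psi(s_\sigma)$, where $\psi$ is the ring homomorphism given on power sums by $p_i\mapsto p_{ei}$.
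\end{enumerate}
\end{thm}

\section{Graded free resolutions and Betti numbers}\label{sec3}

In this section we prove Theorem~A. We first treat the composition factors of $P$, and then assemble them.

\subsection{The composition factors}
We shall use the standard identities
\begin{equation}\label{gauss}
\sum_{\substack{S\subseteq\{1,\dots,d\}\\|S|=m}}t^{\|S\|}=t^{m^2}\qbin dm,
\qquad\quad
\sum_{\substack{S\subseteq\{2,\dots,d\}\\|S|=m}}t^{\|S\|}=t^{m(m+2)}\qbin{d-1}m ,
\end{equation}
the second for $d\geq1$. A Gaussian binomial is zero unless its lower entry lies between $0$ and its upper entry.

\begin{prop}\label{layers}
Let $0\leq j\leq K$ and $\la\vdash n$. If $\la$ is not $e$-matched, then $p_\la(L(\tau_j))=0$. Otherwise, with $m=j-u(\la)$,
\[
p_\la(L(\tau_j))=t^{\hd(\la)}\sum_{\substack{S\subseteq\{1,\dots,d(\la)\}\\|S|=m}}t^{\|S\|}
=t^{\hd(\la)+m^2}\qbin{d(\la)}{m}.
\]
\end{prop}

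\begin{proof}
By Lemma~\ref{torext} and Theorem~\ref{KL}(b), the polynomial $p_\la(L(\tau_j))$ is the coefficient of $|\la\rangle$ in $G^-(\tau_j)$. Since $\nu_{n-ej}$ is $e$-restricted, we have $G^-(\tau_j)=S_{(j)}G^-(\nu_{n-ej})$. By \eqref{seed} and Theorem~\ref{steinberg}(a), the coefficient is therefore
\[
\sum_\mu t^{\hd(\mu)+\spin(\la/\mu)},
\]
summed over the $\mu\in\Po(n-ej)$ for which $\la/\mu$ is a horizontal strip. Proposition~\ref{strips} and \eqref{gauss} evaluate this sum.
\end{proof}

\subsection{Assembling the ideals}
The character of $I_k$ determines its Betti numbers only up to cancellation. The next proposition removes this ambiguity. Linearity properties of radicals of standard modules of the kind used here were studied by Parshall and Scott \cite{PS}; we include the short argument.

\begin{prop}\label{glue}
For $0\leq j<k\leq K+1$ and $\la\vdash n$ we have
\[
p_\la(I_k/I_j)=p_\la(I_k)+t\,p_\la(I_j).
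\]
\end{prop}

\begin{proof}
All degrees in this proof refer to the Koszul grading. The module $P=\Delta(n)$ is generated in degree $0$, and $A$ is generated in degrees $0$ and $1$. Hence $\rad^\delta P=P_{\geq\delta}$ for all $\delta$. By Theorem~\ref{ES} the module $P$ is uniserial, and so
\[
I_k=P_{\geq\delta_k},\qquad\text{where }\delta_k=K+1-k .
\]
For a graded $A$-module $M$ let $T_i(M)=\Ext^i_A(M,\nabla(\la))^*$. These graded vector spaces form a covariant homological functor. If $M$ is simple and placed in degree $\delta$, then $T_i(M)$ is concentrated in degree $i+\delta$, by Theorem~\ref{KL}(a).

We claim that $T_i(I_k)$ is concentrated in degree $i+\delta_k$. The composition factors of $I_k$ lie in degrees at least $\delta_k$, so $T_i(I_k)$ lies in degrees at least $i+\delta_k$. For the opposite bound, consider the exact sequence
\[
T_{i+1}(P/I_k)\longrightarrow T_i(I_k)\longrightarrow T_i(P).
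\]
The composition factors of $P/I_k$ lie in degrees at most $\delta_k-1$, so the first term lies in degrees at most $i+\delta_k$. Since $P$ is standard, the last term vanishes for $i>0$ and lies in degree $0$ for $i=0$. The claim follows.

As $\delta_j\neq\delta_k$, the map $T_i(I_j)\to T_i(I_k)$ is zero for every $i$. The long exact sequence therefore breaks into short exact sequences
\[
0\longrightarrow T_i(I_k)\longrightarrow T_i(I_k/I_j)\longrightarrow T_{i-1}(I_j)\longrightarrow0 .
\]
We conclude by Lemma~\ref{torext}.
\end{proof}

\begin{proof}[Proof of Theorem A]
The internal degree is given by Lemma~\ref{torext}. By Theorem~\ref{ES} and Proposition~\ref{glue},
\begin{equation}\label{rec}
p_\la(I_0)=0,\qquad p_\la(I_{j+1})=p_\la(L(\tau_j))-t\,p_\la(I_j)\quad(0\leq j\leq K).
\end{equation}
If $\la$ is not $e$-matched, then Proposition~\ref{layers} gives $p_\la(I_k)=0$ for all $k$. If $d(\la)=0$, then $\la=(n)$ and $u(\la)=K$. In this case $p_\la(L(\tau_j))=0$ for $j<K$, and so $p_\la(I_k)=0$ for $k\leq K$.

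Now suppose that $\la$ is $e$-matched with $d=d(\la)\geq1$, and set
\[
F_k=t^{\hd(\la)}\sum_{\substack{S\subseteq\{2,\dots,d\}\\|S|=k-1-u(\la)}}t^{\|S\|}.
\]
Then $F_0=0$. Split the sum in Proposition~\ref{layers} according to whether $1\in S$. This gives $p_\la(L(\tau_j))=F_{j+1}+tF_j$. Hence $p_\la(I_k)=F_k$ by \eqref{rec}, and \eqref{gauss} completes the proof.
\end{proof}

\subsection{Other parameters and examples}
Let $p$ be a positive integer coprime to $e$. The submodules of $P$ for $H_{p/e}(\fS_n)$ again form a chain
\[
0=I^{(p)}_0\subset I^{(p)}_1\subset\dots\subset I_{K+1}^{(p)}=P ,
\]
and $I_k^{(p)}$ has zero set $X_k$ for $1\leq k\leq K$ \cite[Theorem 5.10]{ES}. These are the ideals denoted by $I_{k,p,e}$ in \cite{BGS}.

\begin{cor}\label{allc}
Theorem~A and Proposition~\ref{glue} hold for the ideals $I_k^{(p)}$, with $c(\la)$ replaced by $p\,c(\la)$. This determines the equivariant graded Betti numbers of every subquotient of the polynomial representation.
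\end{cor}

\begin{proof}
The categories $\cO$ for $c=p/e$ and $c=1/e$ are equivalent as highest weight categories, preserving labels \cite{Ro,Lo}. The equivalence matches the two chains of submodules of $\Delta(n)$. Lemma~\ref{torext} holds for $c=p/e$, where $\Delta(\la)$ is generated in degree $p\,c(\la)$.
\end{proof}

\begin{eg}\label{nine}
Let $e=3$, $n=9$ and $k=2$. Write $\la[-j]$ for $P\otimes S(\la)$ generated in degree $j$. The minimal free resolution of $I_2$ is
\begin{align*}
0\to(2^3,1^3)[-17]&\to(3,2,1^4)[-16]\oplus(2^4,1)[-16]\\
&\to(3^3)[-12]\oplus(3^2,1^3)[-14]\oplus(4,1^5)[-15]\\
&\to(4,3,2)[-11]\oplus(5,1^4)[-12]\to(5,2^2)[-10]\to I_2\to0 .
\end{align*}
The ranks, from right to left, are $120$, $238$, $218$, $147$ and $48$. The resulting Hilbert series has codimension $4$ and multiplicity $840$. This agrees with the fact that $X_2$ is a union of $\frac12\binom93\binom63=840$ subspaces of codimension $4$.
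\end{eg}

\begin{eg}
Let $e=4$, $n=12$ and $\la=(3^4)$. Then $d(\la)=3$, $u(\la)=\hd(\la)=0$ and $c(\la)=18$. Hence
\[
p_\la(I_1)=1,\qquad p_\la(I_2)=t^3+t^5,\qquad p_\la(I_3)=t^8 .
\]
\end{eg}

\begin{eg}
Let $k=K$, with $r$ arbitrary. The identity $n=\sum a_i-\sum b_i$ gives $K-u(\la)\geq d(\la)$, with equality exactly when every $b_i\geq-e$. So $\Tor^P_\bullet(I_K,\C)$ is multiplicity-free. Its constituents are labelled by the $e$-matched partitions $\la\neq(n)$ with at most $e+1$ rows, and $S(\la)$ lies in homological degree $\hd(\la)+d(\la)^2-1$.
\end{eg}

\begin{rmk}
Theorem~A gives the terms of the minimal free resolution. We do not construct the differentials, and we do not claim that they can be chosen to commute with the Dunkl operators.
\end{rmk}

\section{Local cohomology, depth and Castelnuovo--Mumford regularity}\label{sec4}

We now turn to Theorem~B. The Euler characteristic of the $\Ext$ modules follows from Section~\ref{sec2}. Restriction to the subgroups $\fS_e^J$ will show that no cancellation occurs in it.

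\subsection{Duality, supports and restriction}
We use three known facts. We identify the Grothendieck group of $\cO$ with the character ring of $\fS_n$, and with symmetric functions of degree $n$, by $[\Delta(\la)]=s_\la$.

\begin{enumerate}
\item[(D)] (\cite[Section 4]{GGOR}, \cite[Section 3]{EGL}.) For $M\in\cO$, the $P\rtimes\fS_n$-module $E^i(M)=\Ext^i_P(M,P)\otimes\sgn$ is naturally an object of $\cO$. The $E^i$ form a contravariant cohomological functor, and $E^0(\Delta(\la))=\Delta(\la^T)$. The Euler grading on $E^i(M)$ is its natural grading shifted by the constant $c(\la)+c(\la^T)=n(n-1)/e$. Thus a composition factor $L(\pi)$ of $E^i(M)$ begins in natural degree $-c(\pi^T)$.
\item[(S)] (\cite{Wi}.) If $\nu$ is $e$-restricted, then $L(e\sigma+\nu)$ has support $X_{|\sigma|}$.
\item[(R)] (\cite{BE}.) Let $z\in\C^n$ have stabiliser $W$. There is an exact functor $\Res_z$ from $\cO$ to category $\cO$ for $W$ acting on its reflection representation. On Grothendieck groups it is restriction of characters. If the stratum of $z$ is open in the support of $M$, then $\Res_zM$ is non-zero and finite-dimensional.
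\end{enumerate}

\begin{lem}\label{euler}
We have $\sum_i(-1)^i[E^i(P/I_k)]=\sum_{j=k}^K(-1)^{(e-2)j+k}[L(\pi_j)]$.
\end{lem}

\begin{proof}
Theorems~\ref{KL}(b) and \ref{steinberg}(b) give $[L(e\sigma+\nu)]=\psi(s_\sigma)[L(\nu)]$ for $e$-restricted $\nu$. Put $f_i=[L(\nu_{ei+r})]$. Theorem~\ref{ES} in rank $ei+r$ says that $s_{(ei+r)}=\sum_{j=0}^i\psi(s_{(j)})f_{i-j}$; for $i=0$ this is trivial. Inverting,
\[
f_i=\sum_{j=0}^i(-1)^j\psi(s_{(1^j)})\,s_{(e(i-j)+r)} .
\]
The Pieri rule gives $\sum_{i=k}^j(-1)^{j-i}s_{(i)}s_{(1^{j-i})}=(-1)^{j-k}s_{(k,1^{j-k})}$. Therefore
\[
[P/I_k]=\sum_{i=k}^K\psi(s_{(i)})f_{K-i}=\sum_{j=k}^K(-1)^{j-k}\,\psi(s_{(k,1^{j-k})})\,s_{(n-ej)} .
\]
By (D), the Euler characteristic we want is obtained by applying the involution $\omega:s_\la\mapsto s_{\la^T}$. Checking on power sums shows that $\omega\psi(s_\sigma)=(-1)^{(e-1)|\sigma|}\psi(s_{\sigma^T})$. Finally $L(1^N)=\Delta(1^N)$, and so $\psi(s_{(j-k+1,1^{k-1})})\,s_{(1^{n-ej})}=[L(\pi_j)]$.
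\end{proof}

\subsection{The local model}
Let $J\geq0$ and $W=\fS_e^J$. For $1\leq\alpha\leq J$, let $U_\alpha$ be the $(e-1)$-dimensional reflection representation of the $\alpha$th factor, and let $Q_\alpha=\C[U_\alpha]$. The algebra $Q=\bigotimes_\alpha Q_\alpha$ is $\Z^J$-graded. For $k\geq0$, let $R_{k,J}$ be the coordinate ring of the set of points of $U_1\times\dots\times U_J$ with at least $k$ components equal to zero.

The module $\Ext^i_{Q_\alpha}(\C,Q_\alpha)$ vanishes unless $i=e-1$. In that case it is a one-dimensional module $D_\alpha$ placed in degree $1-e$. For $T\subseteq\{1,\dots,J\}$ we put
\[
N_T=\bigotimes_{\alpha\in T}D_\alpha\otimes\bigotimes_{\alpha\notin T}Q_\alpha .
\]

\begin{lem}\label{local}
The $Q\rtimes W$-module $\Ext^i_Q(R_{k,J},Q)$ has a finite graded filtration in which each subquotient is isomorphic to some $N_T$ with $i=(e-2)|T|+k$.
\end{lem}

\begin{proof}
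We use induction on $J$. The cases $k=0$ and $J=0$ are clear. Otherwise our set is the union of two pieces. On the first, $k$ of the first $J-1$ components vanish. On the second, $k-1$ of the first $J-1$ components vanish, and so does the last. In any linear coordinates on the $U_\alpha$ these pieces are defined by squarefree monomials, so their intersection is reduced. We obtain an exact sequence $0\to R_{k,J}\to B\to C\to0$, where
\[
B=(R_{k,J-1}\otimes Q_J)\oplus(R_{k-1,J-1}\otimes\C),\qquad C=R_{k,J-1}\otimes\C .
\]
By induction and the K\"unneth formula, $\Ext^i_Q(B,Q)$ is filtered by modules $N_T$ with $i=(e-2)|T|+k$. In the same way, $\Ext^i_Q(C,Q)$ is filtered by modules $N_T$ with $i=(e-2)|T|+k+1$.

Every multidegree of $N_T$ has its negative entries exactly in the positions $T$. So $\Ext_Q^i(C,Q)$ and $\Ext_Q^i(B,Q)$ have no multidegree in common, and the map between them is zero. Hence there are exact sequences
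\[
0\to\Ext_Q^i(B,Q)\to\Ext^i_Q(R_{k,J},Q)\to\Ext_Q^{i+1}(C,Q)\to0 ,
\]
and the result follows.
\end{proof}

\begin{prop}\label{separate}
If $E^i(P/I_k)$ has a composition factor with support $X_J$, then $i=(e-2)J+k$.
\end{prop}

\begin{proof}
Choose $z\in\C^n$ with $J$ clusters of $e$ equal coordinates and no other coincidences. Its stabiliser is $W=\fS_e^J$, and its stratum is open in $X_J$. For a finitely generated $P\rtimes W$-module $M$, define
\[
\phi(M)=\sum_a(-1)^a\dim\Tor^P_a(M,\C_z)^W ,
\]
where $\C_z$ is the residue field at $z$. This number is additive on short exact sequences and depends only on the localisation of $M$ at $z$.

For $M\in\cO$, the number $\phi(M)$ is the multiplicity of the trivial character in $[M]|_W$; it suffices to check this on standard modules. By (R), it is therefore the coefficient of $[\Delta(\mathrm{triv})]$ in $[\Res_zM]$. The trivial representation is maximal in the highest weight order, and so
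\[
\phi(M)=[\Res_zM:L(\mathrm{triv})]\geq0 .
\]
Applying (S) to $\fS_e$ shows that $L(\mathrm{triv})$ is the only finite-dimensional simple object for $W$. By (R), it follows that $\phi(L)>0$ for every simple $L$ with support $X_J$. Our hypothesis thus gives $\phi(E^i(P/I_k))>0$.

Now write $\C^n=U_1\times\dots\times U_J\times(\C^n)^W$. The components of $X_k$ through $z$ correspond to choices of $k$ of the $J$ clusters. So, near $z$, the module $E^i(P/I_k)$ agrees $W$-equivariantly with
\[
\Ext^i_Q(R_{k,J},Q)\otimes\C[(\C^n)^W]\otimes\sgn .
\]
If $\alpha\notin T$, then the $\alpha$th factor of $W$ acts trivially on $\Tor^Q_\bullet(N_T,\C)$. After the sign twist it has no invariants, and so $N_T$ contributes zero to $\phi$. Hence the module $N_T$ with $T=\{1,\dots,J\}$ must occur in the filtration of Lemma~\ref{local}. This forces $i=(e-2)J+k$.
\end{proof}

\subsection{Depth and regularity}
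We can now put the two calculations together.

\begin{proof}[Proof of Theorem B]
By (S), every simple module has support $X_J$ for exactly one $0\leq J\leq K$, and $L(\pi_j)$ has support $X_j$. By Proposition~\ref{separate}, all composition factors with support $X_J$ lie in the single cohomological degree $(e-2)J+k$. They therefore cannot cancel in Lemma~\ref{euler}, and the first assertion follows. In particular $P/I_k$ has projective dimension $(e-2)K+k$. The depth is then given by the Auslander--Buchsbaum formula.

The regularity is the largest value of $-a-i$ for which $\Ext^i_P(P/I_k,P)$ is non-zero in degree $a$. By (D), it equals
\begin{equation}\label{max}
\max_{k\leq j\leq K}\ \Big(\tfrac1e\big(\tbinom n2+\ct(\pi_j)\big)-(e-2)j-k\Big).
\end{equation}
Let $j<K$. We obtain $\pi_{j+1}$ from $\pi_j$ by deleting the last box in each of $e$ distinct rows, and then appending $e$ boxes to the first row. The deleted contents are distinct and at most $e(j-k+1)$. The appended contents are distinct and at least $e(j-k+1)$. Hence
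\[
\ct(\pi_{j+1})-\ct(\pi_j)\geq e(e-1),
\]
and the maximum in \eqref{max} is attained at $j=K$.

We have $\pi_K=(1^r)+e\sigma$ with $\sigma=(w,1^{k-1})$, and $\theta=\sigma_1+\dots+\sigma_r$. The formula $\ct(\la)=\sum_i\big(\binom{\la_i}2-(i-1)\la_i\big)$ gives
\[
\ct(\pi_K)=\tbinom{ew}2+(k-1)\tbinom e2-e\tbinom k2-\tbinom r2+e\theta .
\]
Substituting this and $\binom n2=\binom{eK}2+eKr+\binom r2$ into \eqref{max}, we obtain the stated regularity.
\end{proof}

\begin{rmk}
Since $X_k$ has codimension $(e-1)k$, Theorem~B shows that the Cohen--Macaulay defect of $P/I_k$ is $(e-2)(K-k)$. This refines the criterion of \cite{EGL}.

For $k=1$ the regularity is $K(n-e+1)-1$ if $r=0$, and $K(n-e+2)-1$ otherwise. For $n=ke$ it is $k(n-e-k+1)/2$. These are the two cases calculated in \cite{BNS}. In Example~\ref{nine} we obtain depth $4$ and regularity $12$ for $P/I_2$, in agreement with the resolution displayed there.
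\end{rmk}

\end{document}
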